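\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fs}{\omega_{FS}}

\title{Complete $\spin(7)$ metrics with infinite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct complete Riemannian $8$-manifolds with holonomy equal to $\spin(7)$ and infinite fundamental group. There are infinitely many homotopy types with fundamental group $\Z$, and infinitely many with fundamental group $\Z_2*\Z_2$. The finiteness of $\pi_1$, familiar from compact, asymptotically conical and asymptotically locally conical examples, is therefore not a consequence of exceptional holonomy and completeness. The new metrics have volume growth $r^{8/3}$. Their universal covers are complete periodic $\spin(7)$ manifolds that contain no line. We obtain them by resolving antiholomorphic quotients of Collins--Li Calabi--Yau fourfolds.
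\end{abstract}

\maketitle

\section{Introduction}

The existence of metrics with holonomy $\spin(7)$ was proved locally in \cite{Bry}, on a complete manifold in \cite{BS}, and on closed manifolds in \cite{J96,J99}. Many complete non-compact examples are now known. With Aloff--Wallach spaces as principal orbits, Lehmann \cite{Leh} and Chi \cite{Chi} found families of asymptotically locally conical (ALC) metrics that end at asymptotically conical (AC) ones. Foscolo \cite{Fos} and Cavalleri \cite{Cav} obtained infinitely many topological types from circle and torus bundles. Asymptotically cylindrical examples were constructed by Kovalev \cite{Kov}.

It is natural to ask which topological restrictions remain when compactness is weakened to completeness. The most basic one concerns the fundamental group. By the splitting theorem \cite{CG}, a closed Ricci-flat manifold with infinite fundamental group has a local flat factor. A closed manifold with holonomy $G_2$ or $\spin(7)$ thus has finite $\pi_1$. Finiteness also holds for all AC manifolds \cite{And}, for the examples in \cite{Leh,Chi}, for those in \cite[Proposition 3.11]{Fos} and \cite[Lemma 6.3]{Cav}, and for asymptotically cylindrical manifolds with holonomy $G_2$ \cite{Nor}. To our knowledge, no complete manifold with holonomy $G_2$ or $\spin(7)$ and infinite fundamental group has appeared in the literature. We show that such manifolds exist.

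\begin{theorem}
\label{thm: main}
For every integer $m\geq 1$, there are smooth non-compact $8$-manifolds $M_m$ and $N_m$ with
$$
\pi_1(M_m)=\Z,\quad \chi(M_m)=48m,\qquad \pi_1(N_m)=\Z_2*\Z_2,\quad \chi(N_m)=24m,
$$
that carry complete metrics whose holonomy and restricted holonomy are equal to $\spin(7)$. If $r$ is the distance from a base point, these metrics satisfy $\mathrm{Vol}(B_r)\asymp r^{8/3}$ and $|\mathrm{Rm}|=O(r^{-2/9})$ as $r\to\infty$.
\end{theorem}

The universal cover of $M_m$ is a complete simply connected manifold with holonomy $\spin(7)$, bounded curvature and non-compact isometry group. It contains no line, since it is irreducible. The Cheeger--Gromoll argument fails to produce a line because the generator of $\pi_1(M_m)$ is represented by loops that shrink as they move to infinity.

The starting point is the complete Calabi--Yau metric of Collins and Li \cite{CL} on the complement of two divisors in a Fano manifold. Such complements have infinite fundamental group, and their universal covers are studied in \cite{CGu}. We enlarge the holonomy from $SU(4)$ to $\spin(7)$ by the method of Joyce \cite{J99}, which Kovalev \cite{Kov} adapted to cylindrical ends. One divides by a group containing antiholomorphic maps, and resolves the isolated singularities using two different complex structures.

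Three points have to be settled to do this on a Collins--Li manifold.

First, the group must preserve the infinite part of $\pi_1$ at every fixed point. A map with a fixed point that reverses the generator would make the fundamental group of the quotient finite. Our antiholomorphic map preserves the generator because it exchanges the two divisors.

Second, the group must act by isometries. We deduce this from a uniqueness statement for the Collins--Li metric.

Third, the end is collapsed, its curvature is only controlled at scales much smaller than $r$, and we have no Fredholm theory for forms on it. We use $L^2$ Hodge theory instead. This suffices because the collapse is slow compared with the growth of the curvature scale, so that $L^2$ bounds still give pointwise bounds.

Section \ref{sec: setup} recalls the $\spin(7)$ equation and introduces the building blocks. Section \ref{sec: local} contains estimates on the Collins--Li end, and Section \ref{sec: symmetry} proves that the metric is symmetric. In Section \ref{sec: existence} we construct torsion-free $\spin(7)$-structures on the resolutions. Their topology and holonomy are determined in Section \ref{sec: holonomy}.

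\section{The $\spin(7)$ equation and the building blocks}
\label{sec: setup}

We write $A\asymp B$ if $C^{-1}A\leq B\leq CA$ for a constant $C$, and we normalize $dd^c=i\partial\bar\partial$.

\subsection{$\spin(7)$-structures}
A general reference is \cite[Chapter 10]{J00}. Let $I$, $J$, $K=IJ$ be the standard complex structures on $\R^8=\mathbb{H}^2$, and let $Q=\langle I,J\rangle$ be the quaternion group. The $Q$-invariant form
\begin{equation}
\label{eqn: Phi0}
\Phi_0=\tfrac12\left(\omega_I^2+\omega_J^2-\omega_K^2\right)
\end{equation}
has stabilizer $\spin(7)$. It comes from two different Calabi--Yau structures:
$$
\Phi_0=\tfrac12\omega_I^2+\mathrm{Re}\,\Omega_I=\tfrac12\omega_J^2+\mathrm{Re}\,\Omega_J,
$$
where $\Omega_I=\frac12(\omega_J+i\omega_K)^2$ and $\Omega_J=-\frac12(\omega_K+i\omega_I)^2$.

Let $\mathcal{A}$ be the $GL^+(8,\R)$-orbit of $\Phi_0$. A $\spin(7)$-structure is a $4$-form $\Phi$ that lies pointwise in $\mathcal{A}$. If $d\Phi=0$, the associated metric has holonomy contained in $\spin(7)$ \cite{Fer}.

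The tangent space $T_\Phi\mathcal{A}$ contains the anti-self-dual forms $\Lambda^4_-$, and its orthogonal complement is denoted by $\Lambda^4_{27}$. By the implicit function theorem, each small $\eta\in\Lambda^4_-$ determines a unique small $F(\eta)\in\Lambda^4_{27}$ with
\begin{equation}
\label{eqn: F}
\Phi+\eta-F(\eta)\in\mathcal{A}.
\end{equation}
The map $F$ is smooth in $(\Phi,\eta)$ and vanishes to second order at $\eta=0$.

\begin{lemma}[{\cite[Lemma 2]{Bry}}]
\label{lem: Bryant}
If a simply connected $8$-manifold has holonomy properly contained in $\spin(7)$, it carries a non-zero parallel $1$-form or $2$-form.
\end{lemma}

\subsection{Joyce's ALE spaces}
Regard $\R^8$ as $\C^4$ by means of $I$. The resolution $K_{\CP^3}\to\C^4/\langle I\rangle$ carries Calabi's metric \cite{Cal}. This metric has holonomy $SU(4)$, and its K\"ahler form is $\omega_I+dd^cO(r^{-6})$ with a radial potential. The map $J$ lifts to a free antiholomorphic isometric involution. Let $W_I$ be the quotient, with its closed $\spin(7)$-structure $\Phi_W$. Exchanging the roles of $I$ and $J$ gives a second space $W_J$. These are the ALE spaces of \cite[Section 4]{J99}. The following properties of $W_I$, and their analogues for $W_J$, are all that we use.

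\begin{enumerate}[(W1)]
\item The map $Q=\pi_1(\mathbb{S}^7/Q)\to\pi_1(W_I)$ is onto with kernel $\langle I\rangle$. The space $W_I$ retracts onto its core $\CP^3/\Z_2$, which has the rational cohomology of $\mathbb{S}^4$.
\item On the end $\{r\geq1\}\subset\R^8/Q$, we have $\Phi_W=\Phi_0+d\tau$ with $|\nabla^k\tau|=O(r^{-7-k})$.
\item A tubular neighbourhood of the core has no non-zero parallel $1$-form or $2$-form.
\end{enumerate}

For (W3), note that the metric is real analytic, so the double cover of the neighbourhood has holonomy $SU(4)$. Its only parallel forms of degree $1$ or $2$ are the multiples of the K\"ahler form, and $J$ changes their sign.

\subsection{The fourfolds}
Consider the smooth quartic
$$
Y=\{z_1^4+z_2^4+z_3^4+z_4^4=s_1^4+s_2^4\}\subset\CP^5,\qquad -K_Y=\mathcal{O}(2).
$$
The divisors $D_i=\{s_i=0\}$ are smooth and meet transversally in a K3 surface $Z$. Let $X=Y\setminus(D_1\cup D_2)$. The Poincar\'e residue gives a holomorphic volume form $\Omega$ on $X$ with simple poles along $D_1\cup D_2$, unique up to scale. Set
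$$
Az=(iz_3,z_4,z_1,iz_2),\qquad Bz=(\bar z_2,-\bar z_1,\bar z_4,-\bar z_3),
$$
and define maps of $Y$ by
\begin{equation}
\label{eqn: action}
\alpha[z,s_1,s_2]=[Az,s_2,s_1],\qquad \beta[z,s_1,s_2]=[Bz,\bar s_2,\bar s_1].
\end{equation}
We have $A^2=i$, $B^2=-1$ and $BA=A^{-1}B$. Hence $\widehat{G}=\langle\alpha,\beta\rangle$ is the generalized quaternion group of order $16$, and $G=\langle\alpha^2,\beta\rangle$ is isomorphic to $Q$. Since $\det A=-1$ and $\alpha$ exchanges $s_1$ and $s_2$, the map $\alpha$ preserves $\Omega$. After a choice of the phase of $\Omega$, we have
\begin{equation}
\label{eqn: Omega}
\alpha^*\Omega=\Omega,\qquad \beta^*\Omega=\overline{\Omega}.
\end{equation}

With $\zeta=z/s_2$ and $w^m=s_1/s_2$, we obtain an unramified $m$-fold cover of $X$,
$$
X_m=\{(\zeta,w)\in\C^4\times\C^*\mid \zeta_1^4+\zeta_2^4+\zeta_3^4+\zeta_4^4=1+w^{4m}\}.
$$
The action lifts as
$$
\alpha(\zeta,w)=(w^{-m}A\zeta,\,1/w),\qquad \beta(\zeta,w)=(\bar w^{-m}B\zeta,\,1/\bar w).
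$$

\begin{proposition}
\label{prop: fixed}
The group $\widehat{G}$ acts freely on $X_m$ away from the $4m$ points $\{\zeta=0,\ w^{4m}=-1\}$. Each of these points has stabilizer $G$.
\end{proposition}
\begin{proof}
Every non-trivial subgroup of $\widehat{G}$ contains $\alpha^4\colon(\zeta,w)\mapsto(-\zeta,w)$, whose fixed points are those listed. They satisfy $|w|=1$ and $w\neq\pm1$. So they are fixed by $\alpha^2$ and $\beta$, and moved by $\alpha$.
\end{proof}

\subsection{The Collins--Li metric}
Define functions on $X$ by
$$
x_i=1-\log\frac{|s_i|}{|(z,s)|}\geq1,\qquad x=(x_1,x_2),\qquad p=x_1+x_2,\qquad q=x_1-x_2.
$$
Then $dd^cx_i=\fs$ is the Fubini--Study form, $p$ is proper, and $q$ is pluriharmonic.

\begin{theorem}[Collins--Li \cite{CL}]
\label{thm: CL}
There is a smooth function $\varphi$ on $X$ such that $\omega=dd^c\varphi$ is a complete K\"ahler metric, $\omega^4$ is a constant multiple of $\Omega\wedge\overline\Omega$, and the following hold.
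\begin{enumerate}[\upshape(i)]
\item We have $\varphi=u(x_1,x_2)+o(p^{3/2})$ as $p\to\infty$. The function $u$ is continuous on the closed quadrant and homogeneous of degree $\frac32$. In the open quadrant it is smooth, has positive definite Hessian, and satisfies
\begin{equation}
\label{eqn: MA}
\det(D^2u)\,(u_1+u_2)^2=\mathrm{const},\qquad u_1+u_2>0.
\end{equation}
The function $u_1+u_2$ extends continuously by zero to the boundary.
\item On $\{x_2\leq x_1\}$ we have
\begin{equation}
\label{eqn: model}
\omega\asymp x_1^{1/6}x_2^{1/3}\,\fs+x_1^{-1/2}\,dx_1\wedge d^cx_1+x_1^{1/6}x_2^{-2/3}\,dx_2\wedge d^cx_2,
\end{equation}
and the same holds on $\{x_1\leq x_2\}$ with the indices exchanged.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{CL} with $n=4$ and $d_1=d_2=1$, together with the leading order description of the metric constructed there. The potential is glued from the generalized Calabi ansatz $u(x_1,x_2)$ and, for $x_2\ll x_1$, from a model with leading terms $c_1q^{3/2}+c_2q^{1/6}\varphi_{TY}$. Here $\varphi_{TY}$ is a Tian--Yau potential on $D_1\setminus Z$. The final correction, given by Hein's theorem \cite{Hein}, is bounded and changes the metric by a bounded factor. See \cite[Sections 2.5--2.7]{CL} for $u$ and the exponents in \eqref{eqn: model}, and \cite[Sections 4--5]{CL} for the gluing. In \cite{CL} the $x_i$ are defined with another Hermitian metric on $\mathcal{O}(1)$. This changes them by a smooth function on $Y$, which affects neither (i) nor (ii).

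We rescale $\Omega$ by a positive constant so that $\omega^4/4!=\Omega\wedge\overline\Omega/16$.

\section{Local estimates at infinity}
\label{sec: local}

We call a coordinate polydisc $(\xi_1,\dots,\xi_4)$ in $Y$ \emph{adapted} if, for each $i\in\{1,2\}$, either $D_i=\{\xi_i=0\}$ in it or its closure misses $D_i$. In the first case, $x_i+\log|\xi_i|$ is smooth. Fix finitely many adapted polydiscs such that slightly smaller ones still cover $Y$.

\begin{proposition}
\label{prop: coarse}
The metric $\omega$ has the following properties.
\begin{enumerate}[\upshape(1)]
\item $|dx_1|^2+|dx_2|^2\leq Cp^{1/2}$. In particular, $p^{3/4}$ is Lipschitz.
\item If $P,P'\in\{p\leq R\}$, then
$$d(P,P')\leq C\left(R^{1/12}|x(P)-x(P')|^{2/3}+R^{1/4}\right).$$
\item The preimage under $x$ of a unit square has volume at most $C$, and $\mathrm{Vol}\{p\leq R\}\asymp R^2$ for large $R$.
\end{enumerate}
Consequently $1+r\asymp p^{3/4}$, and $\mathrm{Vol}(B_r)\asymp r^{8/3}$ for large $r$.
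\end{proposition}
\begin{proof}
Statement (1) is immediate from \eqref{eqn: model}. Statement (3) holds because $\Omega$ has simple poles along $D_1\cup D_2$.

For (2), take an adapted polydisc centred on $Z$ and let
$$\Sigma=\{(e^{-l_1},e^{-l_2},0,0)\mid l_1,l_2\geq l_0\}.$$
On $\Sigma$ we have $x_i=l_i+O(1)$. By \eqref{eqn: model}, the induced metric on $\Sigma\cap\{p\leq CR\}$ is at most $CR^{1/6}\sum l_i^{-2/3}dl_i^2$. Changing one $l_i$ at a time proves (2) for points of $\Sigma$.

The strata $X$, $D_1\setminus Z$, $D_2\setminus Z$ and $Z$ are connected. Moving parallel to a nearby stratum, and then around the circles $|\xi_i|=\mathrm{const}$, we can join any point of $X$ to $\Sigma$ by a path of bounded length for the metric $\fs+\sum dx_i\wedge d^cx_i$. Along this path $x$ changes by $O(1)$. Its $\omega$-length is $O(R^{1/4})$ by \eqref{eqn: model}. This proves (2).
\end{proof}

Define the scale function
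$$
\rho=\max(x_1,x_2)^{1/12}\min(x_1,x_2)^{1/6}.
$$
It satisfies $\rho\geq C^{-1}(1+r)^{1/9}$. Let $\mathbb{B}_a\subset\C^4$ be the ball of radius $a$. The next proposition unwraps the short circles at the scale $\rho$ and counts the sheets involved.

\begin{proposition}
\label{prop: charts}
For each $P\in X$ there is a local biholomorphism $e_P\colon\mathbb{B}_3\to X$ with $e_P(0)=P$ and the following properties, with constants independent of $P$.
\begin{enumerate}[\upshape(1)]
\item On the image of $e_P$ we have $x_i\asymp x_i(P)$, and hence $\rho\asymp\rho(P)$.
\item The metric $\rho(P)^{-2}e_P^*\omega$ is uniformly equivalent to the Euclidean metric. This metric and $\rho(P)^{-4}e_P^*\Omega$ are bounded in $C^k(\mathbb{B}_2)$ for every $k$.
\item Every fibre of $e_P$ has at most $C\rho(P)^4$ points.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $x_2\leq x_1$ at $P$; the other case is symmetric. Evaluating at $P$, put
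$$
\lambda_1=x_1^{1/3}x_2^{1/6},\qquad \lambda_2=x_2^{1/2}.
$$
Then $1\leq\lambda_i\leq x_i^{1/2}$, and
\begin{equation}
\label{eqn: lambda}
x_1^{1/6}x_2^{1/3}=x_1^{-1/2}\lambda_1^2=x_1^{1/6}x_2^{-2/3}\lambda_2^2=\rho^2,\qquad \lambda_1\lambda_2=\rho^4.
\end{equation}
Choose one of the smaller polydiscs containing $P$, and a small constant $\delta>0$. Define $e_P(v)$ by
$$\xi_i=\xi_i(P)\exp(\delta\lambda_iv_i)\quad\text{if }D_i=\{\xi_i=0\},$$
and by $\xi_j=\xi_j(P)+\delta v_j$ for the remaining coordinates.

Since $\lambda_i\leq x_i^{1/2}$, a fixed small $\delta$ ensures that the image stays in the larger polydisc, that (1) holds, and that $\lambda_i|\xi_i|\leq C$ on the image for the coordinates of the first kind. For these coordinates, $\partial x_i$ equals $-\frac12\delta\lambda_i\,dv_i$ plus a form that is bounded with respect to $\fs$. The uniform equivalence in (2) now follows from \eqref{eqn: model} and \eqref{eqn: lambda}.

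A Ricci-flat K\"ahler metric on $\mathbb{B}_3$ that is uniformly equivalent to the Euclidean metric has uniform $C^k$ bounds on $\mathbb{B}_2$ \cite{SW}. The form $\rho(P)^{-4}e_P^*\Omega$ is holomorphic and bounded, so Cauchy's estimates apply to it. Finally, the two exponentials have multiplicities at most $C\lambda_1$ and $C\lambda_2$, which gives (3) by \eqref{eqn: lambda}.
\end{proof}

\section{Symmetry of the Collins--Li metric}
\label{sec: symmetry}

We show that the properties in Theorem \ref{thm: CL} determine $\omega$. The difference of two potentials solves a linear elliptic equation, and we prove a Liouville theorem for it by a blow-down argument in the manner of \cite{AL}.

\subsection{The limit operator}
The linearization of \eqref{eqn: MA} is
$$
L\chi=\sum u^{ij}\chi_{ij}+2\,\frac{\chi_1+\chi_2}{u_1+u_2}.
$$
Use $(p,q)$ as coordinates on the quadrant $\{p\geq|q|\}$, and put $\mu=u_p$. Then \eqref{eqn: MA} reads $\mu^2(u_{pp}u_{qq}-u_{pq}^2)=c$ for a constant $c>0$. Define
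$$
y=\frac{\mu^2}{2\sqrt c},\qquad \mathcal{D}=\partial_q^2+\partial_y^2+\frac{1}{2y}\partial_y.
$$

\begin{lemma}
\label{lem: half plane}
The map $(q,y)$ is a homeomorphism from the closed quadrant onto the half-plane $\{y\geq0\}$. It is homogeneous of degree one and is a diffeomorphism in the interior. For some $c'>0$,
\begin{equation}
\label{eqn: L and D}
(L\chi)\,dp\,dq=c'\,y^{1/2}(\mathcal{D}\chi)\,dq\,dy.
\end{equation}
Moreover, $u(x_1,x_2)=u(x_2,x_1)$.
\end{lemma}
\begin{proof}
The function $\mu$ is continuous and homogeneous of degree $\frac12$, and it vanishes on the boundary. Since $\mu_p=u_{pp}>0$, it increases from $0$ to $\infty$ along each half-line $q=\mathrm{const}$. This proves the first two statements.

The cofactor matrix of a Hessian is divergence free, so \eqref{eqn: MA} gives $L\chi=\sum\partial_i(u^{ij}\chi_j)$. Also,
$$
D^2u=\frac{d\mu^2}{u_{pp}}+\frac{c\,dq^2}{\mu^2u_{pp}}=\frac{c}{\mu^2u_{pp}}(dq^2+dy^2),\qquad dp\,dq=\frac{\sqrt c}{\mu\,u_{pp}}\,dq\,dy.
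$$
The Dirichlet form of $L$ is therefore a constant multiple of $\int y^{1/2}(\chi_q^2+\chi_y^2)\,dq\,dy$. This is \eqref{eqn: L and D}.

Regard $H=u-p\mu$ as a function of $(\mu,q)$. Then $H_\mu=-p$ and $\mu^2H_{qq}+cH_{\mu\mu}=0$, that is, $\mathcal{D}H=0$. Since $p$ is a constant multiple of $y^{1/2}H_y$, it follows that
$$
p_{qq}+p_{yy}-\frac{1}{2y}p_y=0.
$$
On functions homogeneous of degree one, this is a second order ODE in the angle. Its solutions that are odd in $q$ are the multiples of $q$. As $p=|q|$ on $\{y=0\}$, the odd part of $p$ vanishes. Hence $\mu(p,q)=\mu(p,-q)$, and $u(p,q)-u(p,-q)$ depends only on $q$. This function is homogeneous of degree $\frac32$ and smooth at $q=0$, so it is zero.
\end{proof}

Let $\mathcal{T}$ be the space of smooth compactly supported functions on the closed quadrant that depend only on $q$ in a neighbourhood of the boundary.

\begin{lemma}
\label{lem: Liouville}
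Let $h$ be continuous on the closed quadrant, with $|h|\leq C(1+p)^{3/2}$. If $\int h\,L\chi\,dx=0$ for all $\chi\in\mathcal{T}$, then $h=a+bq$ for constants $a$ and $b$.
\end{lemma}
\begin{proof}
By \eqref{eqn: L and D}, we have
\begin{equation}
\label{eqn: weak}
\int_{y>0} h\,(\mathcal{D}\chi)\,y^{1/2}\,dq\,dy=0
\end{equation}
for $\chi\in\mathcal{T}$. Now let $\chi\in C_c^\infty(\R^2)$ be even in $y$. Choose a cutoff function $\vartheta$ that is $0$ near $0$ and $1$ on $[1,\infty)$, and set
$$
\chi_\epsilon(q,y)=\chi(q,0)+\vartheta(y/\epsilon)\left(\chi(q,y)-\chi(q,0)\right)\in\mathcal{T}.
$$
Since $\chi(q,y)-\chi(q,0)$ vanishes to second order on $\{y=0\}$, the functions $\mathcal{D}\chi_\epsilon$ are uniformly bounded. They agree with $\mathcal{D}\chi$ for $y\geq\epsilon$. Thus \eqref{eqn: weak} holds for $\chi$.

In polar coordinates $(q,y)=(\ell\cos\theta,\ell\sin\theta)$,
$$
\mathcal{D}=\partial_\ell^2+\frac{3}{2\ell}\partial_\ell+\frac1{\ell^2}\left(\partial_\theta^2+\tfrac12\cot\theta\,\partial_\theta\right).
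$$
The Gegenbauer polynomials $C_j^{(1/4)}(\cos\theta)$ are eigenfunctions of the angular operator with eigenvalues $-j(j+\frac12)$. They form an orthogonal basis of $L^2(\sin^{1/2}\theta\,d\theta)$. Test \eqref{eqn: weak} with their products by functions in $C_c^\infty(0,\infty)$ of $\ell$. We find that the $j$-th coefficient of $h$ has the form $a_j\ell^j+b_j\ell^{-j-1/2}$. Boundedness near the origin gives $b_j=0$, and the growth bound gives $a_j=0$ for $j\geq2$.
\end{proof}

\subsection{Uniqueness}
Let $\varphi$ and $\varphi'$ both satisfy Theorem \ref{thm: CL}, with the same $u$ and the same volume form. Put $\omega'=dd^c\varphi'$ and
$$
T=\sum_{j=0}^3\omega^j\wedge\omega'^{\,3-j}.
$$
The form $T$ is closed and $T\asymp\omega^3$. Therefore
\begin{equation}
\label{eqn: linear}
dd^ch\wedge T=0
\end{equation}
is a uniformly elliptic equation in divergence form on the complete Ricci-flat manifold $(X,\omega)$. The functions $1$, $q$ and $\varphi'-\varphi$ are solutions. By \cite{SC}, there are constants $C,\nu>0$ such that every solution satisfies
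\begin{equation}
\label{eqn: Holder}
\operatorname*{osc}_{B(P,\epsilon r)}h\leq C\epsilon^\nu\operatorname*{osc}_{B(P,r)}h\qquad (P\in X,\ r>0,\ 0<\epsilon\leq1).
\end{equation}

\begin{lemma}
\label{lem: blow down}
Let $R_k\to\infty$, and let $h_k$ be solutions of \eqref{eqn: linear} with $|h_k|\leq C(1+p/R_k)^{3/2}$. Then there are constants $a$ and $b$ such that, along a subsequence,
$$
\sup_{p\leq R_k}|h_k-a-bq/R_k|\to0.
$$
\end{lemma}
\begin{proof}
We write $R=R_k$, and $\chi_R=\chi(x/R)$ for a function $\chi$ on the quadrant. By Proposition \ref{prop: coarse} and \eqref{eqn: Holder} with $r=R^{3/4}$, we have
$$
|h_k(P)-h_k(P')|\leq C_\Lambda\left(\left|\frac{x(P)-x(P')}{R}\right|^{2/3}+R^{-1/2}\right)^\nu
$$
on $\{p\leq\Lambda R\}$. The images of $x/R$ become dense in the quadrant. By the Arzel\`a--Ascoli argument, there is a continuous $h$ with $|h|\leq C(1+p)^{3/2}$ such that, along a subsequence, $h_k-h_R\to0$ uniformly on each $\{p\leq\Lambda R\}$. It remains to check the integral identity in Lemma \ref{lem: Liouville}.

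Fix $\chi\in\mathcal{T}$. We claim that
\begin{equation}
\label{eqn: test}
|dd^c\chi_R|\leq CR^{-3/2}.
\end{equation}
Where $\chi$ depends only on $q$, this follows from $dd^cq=0$ and $|dq|^2\leq CR^{1/2}$. On the rest of the support we have $x_1\asymp x_2\asymp R$. There $|dx_i|^2\leq CR^{1/2}$ and $|dd^cx_i|\leq CR^{-1/2}$ by \eqref{eqn: model}, which proves the claim.

Let $\sigma_R$ be the push-forward by $x/R$ of the signed measure $R^{-1/2}dd^c\chi_R\wedge T$. By \eqref{eqn: test} and Proposition \ref{prop: coarse}(3), the latter measure has bounded total variation, and every weak limit of $\sigma_R$ has a bounded density. Such a limit is determined by its restriction to the open quadrant.

Let $\kappa$ be smooth with compact support in the open quadrant. Near the support of $\kappa_R$, the function $U=u(x_1,x_2)$ is smooth and $|dd^cU|\leq C$. Hence
$$
T-4(dd^cU)^3=dd^c(\varphi-U)\wedge S+dd^c(\varphi'-U)\wedge S'
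$$
for closed bounded $(2,2)$-forms $S$ and $S'$. Integration by parts, Theorem \ref{thm: CL}(i) and \eqref{eqn: test} give
\begin{align*}
\int\kappa_R\,dd^c\chi_R\wedge dd^c(\varphi-U)\wedge S&=\int(\varphi-U)\,dd^c\kappa_R\wedge dd^c\chi_R\wedge S\\
&=o(R^{3/2})\cdot R^{-3}\cdot R^2=o(R^{1/2}).
\end{align*}
The term containing $S'$ is estimated in the same way.

The support of $\kappa_R$ lies within Fubini--Study distance $O(e^{-R/C})$ of the surface $Z$. So terms containing $\fs^3$ are exponentially small there. Up to such terms, every function $V$ of $x$ satisfies
$$
(dd^cV)^4=12\det(D^2V)(V_1+V_2)^2\,dx_1\wedge d^cx_1\wedge dx_2\wedge d^cx_2\wedge\fs^2.
$$
In the same region, the push-forward by $x$ of $dx_1\wedge d^cx_1\wedge dx_2\wedge d^cx_2\wedge\fs^2$ is $(c_0+o(1))\,dx_1dx_2$, where $c_0$ is a positive multiple of $\int_Z\fs^2$. Differentiate the identity at $V=u$ in the direction $\chi_R$, and use $L\chi_R=R^{-3/2}(L\chi)_R$. We obtain
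$$
\int\kappa\,d\sigma_R\to c''\int\kappa\,L\chi\,dx
$$
for a constant $c''>0$. Thus $\sigma_R$ converges weakly to $c''L\chi\,dx$ on the closed quadrant.

Finally, \eqref{eqn: linear} and Stokes' theorem give $\int h_k\,dd^c\chi_R\wedge T=0$. Multiplying by $R^{-1/2}$ and passing to the limit, we get $\int h\,L\chi\,dx=0$.
\end{proof}

\begin{lemma}
\label{lem: unique}
We have $\omega'=\omega$.
\end{lemma}
\begin{proof}
Let $f=\varphi'-\varphi$, and define
$$
E(R)=R^{-3/2}\inf_{a,b}\sup_{p\leq R}|f-a-bq|.
$$
Then $E(R)\to0$ by Theorem \ref{thm: CL}(i). Suppose that $f$ is not of the form $a+bq$. Then $E(R)>0$ for large $R$, and we can choose $R_k\to\infty$ such that $E(R)\leq2E(R_k)$ for all $R\geq R_k$. Let $a_k,b_k$ attain the infimum at $R_k$, and put
$$
h_k=\frac{f-a_k-b_kq}{R_k^{3/2}E(R_k)}.
$$
On $\{p\leq R_k\}$, the distance in the supremum norm from $h_k$ to the span of $1$ and $q$ equals $1$.

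For each $j\geq0$ there are constants $A_j,B_j$, with $A_0=B_0=0$, such that
$$|h_k-A_j-B_jq/R_k|\leq2\cdot2^{3j/2}\quad\text{on }\{p\leq2^jR_k\}.$$
For large $R$, the function $q$ takes all values in $[-R/2,R/2]$ on $\{p\leq R\}$. Comparing consecutive values of $j$ gives $|A_{j+1}-A_j|\leq C2^{3j/2}$ and $|B_{j+1}-B_j|\leq C2^{j/2}$. Summing these, we get $|h_k|\leq C(1+p/R_k)^{3/2}$. By Lemma \ref{lem: blow down}, the distance above tends to $0$ along a subsequence, a contradiction. Hence $f=a+bq$ is pluriharmonic.
\end{proof}

\begin{proposition}
\label{prop: orbifold}
The closed $\spin(7)$-structure $\Phi=\frac12\omega^2+\mathrm{Re}\,\Omega$ on $X_m$ is $\widehat{G}$-invariant. The orbifolds $X_m/G$ and $X_m/\widehat{G}$ have $4m$ and $2m$ singular points respectively, each with tangent cone $(\R^8/Q,\Phi_0)$.
\end{proposition}
\begin{proof}
The maps $\alpha$ and $\beta$ exchange $x_1$ and $x_2$. They preserve the Fubini--Study metric and $\Omega\wedge\overline\Omega$. Since $u$ is symmetric by Lemma \ref{lem: half plane}, we may apply Lemma \ref{lem: unique} to $\varphi'=\varphi\circ\alpha$ and to $\varphi'=\varphi\circ\beta$. This gives $\alpha^*\omega=\omega$ and $\beta^*\omega=-\omega$. By \eqref{eqn: Omega}, the form $\Phi$ is invariant.

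The singular points are given by Proposition \ref{prop: fixed}. At each fixed point, $\zeta$ is a local coordinate system, so the derivative of $\alpha^2$ is the complex structure $I$. The derivative $J$ of $\beta$ is an antilinear isometry with $J^2=-1$. At this point, $\Omega$ is a multiple of $\frac12(\omega_J+i\omega_{IJ})^2$ by a complex number of modulus one. That number is $\pm1$ by \eqref{eqn: Omega}, and its sign changes if $J$ is replaced by $IJ$. So $\Phi$ takes the form \eqref{eqn: Phi0}, with
\begin{equation}
\label{eqn: IJ}
I=\alpha^2,\qquad J\in\{\beta,\alpha^2\beta\}.
\end{equation}
\end{proof}

\section{Existence of torsion-free structures}
\label{sec: existence}

Let $\mathcal{O}$ be $X_m/G$ or $X_m/\widehat{G}$. At each singular point choose one of $W_I$ and $W_J$. Let $M$ be the manifold obtained by replacing a neighbourhood of each singular point with the chosen space. The constants in this section may depend on $m$, but not on the gluing parameter $t$.

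\subsection{The approximate solution}
We follow \cite{J99}. In normal coordinates at a singular point, we have $\Phi=\Phi_0+O(r^2)$, where $r$ now denotes the distance from that point. The radial homotopy formula gives a $Q$-invariant $3$-form $\sigma$ with $\Phi=\Phi_0+d\sigma$ and $|\nabla^k\sigma|\leq C_kr^{3-k}$. After scaling the ALE space by $t$, its form is $\Phi_0+d\tau_t$ with $|\nabla^k\tau_t|\leq C_kt^8r^{-7-k}$ for $r\geq t$.

Let $\vartheta_t$ be a cutoff function of $r/t^{4/5}$ that is $0$ for $r\leq t^{4/5}$ and $1$ for $r\geq2t^{4/5}$. The formula
$$
\Xi_t=\Phi_0+d\left(\vartheta_t\sigma+(1-\vartheta_t)\tau_t\right)
$$
joins the two structures to a closed $4$-form $\Xi_t$ on $M$. On the gluing annuli we have $r^k|\nabla^k(\Xi_t-\Phi_0)|\leq C_kt^{8/5}$. Let $\Phi_t$ be the Euclidean nearest point projection of $\Xi_t$ to $\mathcal{A}$ on these annuli, and let $\Phi_t=\Xi_t$ elsewhere. Then $\Phi_t$ is a $\spin(7)$-structure with a complete metric $g_t$. The error $\psi_t=\Xi_t-\Phi_t$ is supported on the annuli, whose volume is $O(t^{32/5})$. Therefore
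\begin{equation}
\label{eqn: error}
d\Phi_t=-d\psi_t,\qquad r^k|\nabla^k\psi_t|\leq C_kt^{8/5},\qquad \|\psi_t\|_{L^2}\leq Ct^{24/5}.
\end{equation}

Choose a function $\rho_t\geq t$ on $M$ that is comparable to $t$ near the cores, to $r$ on the necks, and to $\rho$ elsewhere. For every $P\in M$ there is a local diffeomorphism $e_P\colon\mathbb{B}_2\to M$ centred at $P$ with the following properties:
\begin{itemize}
\item $\rho_t\asymp\rho_t(P)$ on its image;
\item $\rho_t(P)^{-2}e_P^*g_t$ is uniformly equivalent to the Euclidean metric;
\item $\rho_t(P)^{-4}e_P^*\Phi_t$ is uniformly bounded in every $C^k$.
\end{itemize}
Over a fixed compact part of $\mathcal{O}$, we take embedded coordinate balls of radius comparable to $\rho_t(P)$. Outside it we take the maps of Proposition \ref{prop: charts}, lifted to $X_m$ and projected to $\mathcal{O}$.

For a $4$-form $\gamma$, write $\gamma_P=\rho_t(P)^{-4}e_P^*\gamma$. If the fibres of $e_P$ have at most $n$ points, then
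$$\|\gamma_P\|^2_{L^2(\mathbb{B}_2)}\leq Cn\,\rho_t(P)^{-8}\|\gamma\|_{L^2}^2.$$
For the first kind of chart we have $n=1$ and $\rho_t\geq t$. For the second we have $n\rho^{-8}\leq C\rho^{-4}$ by Proposition \ref{prop: charts}(3). Hence
\begin{equation}
\label{eqn: L2 local}
\|\gamma_P\|_{L^2(\mathbb{B}_2)}\leq Ct^{-4}\|\gamma\|_{L^2}\qquad\text{for all }P\in M,
\end{equation}
and for a fixed $\gamma\in L^2$ the left side tends to zero as $P\to\infty$. In this way the collapse at infinity causes no loss. Define
$$
\|\gamma\|=t^{-4}\|\gamma\|_{L^2}+\sup_{P\in M}\|\gamma_P\|_{C^{1,1/2}(\mathbb{B}_{1/2})}.
$$
The local transition maps between charts are isometries of metrics with uniform bounds, up to bounded scale factors, so they are uniformly bounded in every $C^k$. Replacing $\mathbb{B}_{1/2}$ by $\mathbb{B}_1$ therefore gives a uniformly equivalent norm. By \eqref{eqn: error},
\begin{equation}
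\label{eqn: small}
\|\psi_t\|\leq Ct^{4/5}.
\end{equation}

\subsection{The perturbation}
We solve Joyce's equation $d\eta=d\psi_t+dF(\eta)$ from \cite[Chapter 13]{J00}.

\begin{lemma}
\label{lem: linear}
There is a linear map $\mathcal{P}$ from $4$-forms of finite norm to anti-self-dual $4$-forms on $(M,g_t)$ such that $d\mathcal{P}\gamma=d\gamma$ and $\|\mathcal{P}\gamma\|\leq C\|\gamma\|$.
\end{lemma}
\begin{proof}
Let $\gamma'$ be the $L^2$-orthogonal projection of $\gamma$ to the closure of $d^*C_c^\infty(\Lambda^5)$. Then $\gamma-\gamma'$ is weakly closed. So is $*\gamma'$, since it lies in the closure of $dC_c^\infty(\Lambda^3)$. The form
$$\eta=\mathcal{P}\gamma:=\gamma'-*\gamma'$$
is anti-self-dual, with $d\eta=d\gamma$ and $\|\eta\|_{L^2}\leq2\|\gamma\|_{L^2}$. Anti-self-duality also gives $d^*\eta=*d\gamma$. Elliptic regularity and the interior Schauder estimate for $d+d^*$ yield
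$$
\|\eta_P\|_{C^{1,1/2}(\mathbb{B}_{1/2})}\leq C\left(\|\gamma_P\|_{C^{1,1/2}(\mathbb{B}_1)}+\|\eta_P\|_{L^2(\mathbb{B}_1)}\right).
$$
The right side is at most $C\|\gamma\|$ by \eqref{eqn: L2 local}.
\end{proof}

\begin{lemma}
\label{lem: existence}
For all sufficiently small $t$, the manifold $M$ has a smooth closed $\spin(7)$-structure $\widetilde\Phi_t$ with $\|\widetilde\Phi_t-\Phi_t\|\leq Ct^{4/5}$. Its metric $\tilde g_t$ is complete and asymptotic to that of $\mathcal{O}$. It has the volume growth and curvature decay stated in Theorem \ref{thm: main}.
\end{lemma}
\begin{proof}
Let $F$ be the map in \eqref{eqn: F} for $\Phi_t$. It is smooth and vanishes to second order, so
$$
\|F(\eta)-F(\eta')\|\leq C\left(\|\eta\|+\|\eta'\|\right)\|\eta-\eta'\|
$$
whenever $\|\eta\|$ and $\|\eta'\|$ are below a fixed constant. For the $L^2$ part of the norm, this uses the supremum of $|\eta|+|\eta'|$ and the $L^2$ norm of $\eta-\eta'$. By \eqref{eqn: small} and Lemma \ref{lem: linear}, the map
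$$\eta\mapsto\mathcal{P}(\psi_t+F(\eta))$$
is a contraction of a ball of radius $Ct^{4/5}$ for small $t$. Let $\eta$ be its fixed point, and set $\widetilde\Phi_t=\Phi_t+\eta-F(\eta)$. This is a $\spin(7)$-structure, and
$$
d\widetilde\Phi_t=-d\psi_t+d\eta-dF(\eta)=0.
$$

The symbol of $d$ on $\Lambda^4_-$ is injective. Since $\eta$ is small, $d(\eta-F(\eta))=d\psi_t$ is a quasilinear overdetermined elliptic system. By bootstrapping, $\eta$ is smooth and $\eta_P$ is uniformly bounded in every $C^k(\mathbb{B}_{1/4})$. Hence the curvature of $\tilde g_t$ is $O(\rho_t^{-2})$, which is the required decay.

The local $L^2$ norms of $\eta_P$ tend to zero as $P\to\infty$, so $|\eta|\to0$ by interpolation. Completeness and the volume growth follow from $\tilde g_t\asymp g_t$ and Proposition \ref{prop: coarse}.
\end{proof}

\section{Fundamental group and holonomy}
\label{sec: holonomy}

The orbifold $X_m/\widehat{G}$ has at least two singular points. Let $N_m$ be a resolution in which \emph{both} $W_I$ and $W_J$ are used. By Proposition \ref{prop: fixed}, the map $X_m/G\to X_m/\widehat{G}$ is an unramified double cover. It induces a double cover $M_m\to N_m$, where $M_m$ is a resolution of $X_m/G$ that again uses both $W_I$ and $W_J$.

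\begin{proposition}
\label{prop: homotopy}
The manifold $X_m$ is homotopy equivalent to a wedge of one circle and $324m$ copies of $\mathbb{S}^4$. The map $w\colon X_m\to\C^*$ induces an isomorphism of fundamental groups.
\end{proposition}
\begin{proof}
Away from the $4m$ roots of $1+w^{4m}$, the map $w$ is a fibre bundle. Its fibre is the Milnor fibre $V=\{\sum\zeta_j^4=1\}$, a wedge of $81$ copies of $\mathbb{S}^3$. The bundle is trivial over a small circle around $w=0$, since $1+w^{4m}$ has a fourth root there. Each root has a disc neighbourhood whose preimage is the star-shaped set $\{|\sum\zeta_j^4|\leq\epsilon\}$.

Retract $\C^*$ onto the union of the small circle, these discs, and arcs joining them. This shows that $X_m$ is homotopy equivalent to $\mathbb{S}^1\times V$ with $4m$ cones attached along $\{\mathrm{pt}\}\times V$. The first cone gives the wedge of $\mathbb{S}^1$ and the suspension of $V$. Each further cone adds another copy of that suspension.
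\end{proof}

\begin{lemma}
\label{lem: topology}
We have $\pi_1(M_m)=\Z$ and $\pi_1(N_m)=\Z_2*\Z_2$. Moreover, $\chi(M_m)=48m$ and $\chi(N_m)=24m$.
\end{lemma}
\begin{proof}
Let $M^\circ$ be the smooth part of $X_m/G$. Removing finitely many points does not change $\pi_1(X_m)$, so there is an exact sequence
$$
1\to\Z\to\pi_1(M^\circ)\to G\to1.
$$
The function $w/|w|$ is $G$-invariant, because $1/\bar w$ and $w$ have the same argument. It defines a homomorphism $\pi_1(M^\circ)\to\Z$ that restricts to an isomorphism on the subgroup $\Z$. Hence $\pi_1(M^\circ)=\Z\times G$.

The fundamental group of each link is finite and maps isomorphically onto $G$, so its image is $\{0\}\times G$. By (W1), \eqref{eqn: IJ} and van Kampen's theorem, inserting $W_I$ kills $\alpha^2$, and inserting $W_J$ kills $\beta$ or $\alpha^2\beta$. Both types are used, so exactly the factor $G$ is killed. Thus $\pi_1(M_m)=\Z$.

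The deck transformation of $M_m\to N_m$ is induced by $\alpha$, which sends $w$ to $1/w$. So $\pi_1(N_m)$ has an index two subgroup $\Z$, on which the other coset acts by $-1$. The square of an element of that coset lies in $\Z$ and commutes with the element, so it is trivial. Hence $\pi_1(N_m)$ is the infinite dihedral group.

By Proposition \ref{prop: homotopy} we have $\chi(X_m)=324m$. Each core has Euler characteristic $2$. Therefore
$$
\chi(M_m)=\frac{324m-4m}{8}+2\cdot4m=48m,
$$
and $\chi(N_m)$ is half of this.
\end{proof}

Give $N_m$ the metric $\tilde g_t$ of Lemma \ref{lem: existence}, and give $M_m$ its pull-back.

\begin{lemma}
\label{lem: holonomy}
For all sufficiently small $t$, the restricted holonomy of $\tilde g_t$ is $\spin(7)$.
\end{lemma}
\begin{proof}
Suppose that this fails for a sequence $t\to0$. By Lemma \ref{lem: Bryant}, the universal cover of $(M_m,\tilde g_t)$ then has a non-zero parallel form of degree $1$ or $2$. We may assume that the degree does not depend on $t$.

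Fix a compact tubular neighbourhood $\mathcal{U}$ of the core of $W_I$, and regard it as a subset of $M_m$. Since $\pi_1(\mathcal{U})=\Z_2$ and $\pi_1(M_m)=\Z$, the inclusion lifts to the universal cover. Thus $\mathcal{U}$ itself carries a parallel form of unit length for $t^{-2}\tilde g_t$.

By Lemma \ref{lem: existence}, the metrics $t^{-2}\tilde g_t$ converge in $C^1(\mathcal{U})$ to the metric of $W_I$. The parallel forms are then bounded in $C^1$. A subsequence converges to a unit parallel form for the metric of $W_I$, which contradicts (W3).
\end{proof}

Lemmas \ref{lem: existence}, \ref{lem: topology} and \ref{lem: holonomy} together prove Theorem \ref{thm: main}.

The construction also gives a geometric transition, comparable to those in \cite{Leh,Chi}. If every singular point of $X_m/G$ is resolved by $W_I$, the proof of Lemma \ref{lem: topology} gives the fundamental group $\Z\times\Z_2$, and Lemma \ref{lem: existence} still applies. So the same end has two smooth complete torsion-free fillings with different fundamental groups.

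Two questions are left open. We do not know whether a complete manifold with holonomy $\spin(7)$ can have $b_1\geq2$, or a fundamental group that is not finitely generated. We also do not know whether a complete manifold with holonomy $G_2$ can have infinite fundamental group. The natural candidates are antiholomorphic quotients of the product of a circle and a Collins--Li threefold. Their singular sets are three-dimensional, and resolving them as in \cite{JK} requires a nowhere vanishing harmonic $1$-form for a metric that is not known explicitly.

\begin{thebibliography}{CGu25}

\bibitem[And90]{And} M.~T. Anderson, \emph{On the topology of complete manifolds of non-negative Ricci curvature}, Topology 29 (1990), 41--55.

\bibitem[AL89]{AL} M.~Avellaneda and F.-H. Lin, \emph{Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques}, C. R. Acad. Sci. Paris S\'er. I 309 (1989), 245--250.

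\bibitem[Bry87]{Bry} R.~L. Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. 126 (1987), 525--576.

\bibitem[BS89]{BS} R.~L. Bryant and S.~M. Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. 58 (1989), 829--850.

\bibitem[Cal79]{Cal} E.~Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 269--294.

\bibitem[Cav24]{Cav} N.~Cavalleri, \emph{Complete non-compact $\spin(7)$-manifolds from $T^2$-bundles over AC Calabi Yau manifolds}, arXiv:2407.19486.

\bibitem[CG71]{CG} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem[Chi25]{Chi} H.~Chi, \emph{Cohomogeneity one $\spin(7)$ metrics with generic Aloff--Wallach spaces as principal orbits}, arXiv preprint, December 2025.

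\bibitem[CGu25]{CGu} T.~C. Collins and H.~Guenancia, \emph{Log Calabi--Yau manifolds: holomorphic tensors, stability and universal cover}, arXiv:2509.07508.

\bibitem[CL24]{CL} T.~C. Collins and Y.~Li, \emph{Complete Calabi--Yau metrics in the complement of two divisors}, Duke Math. J. 173 (2024); arXiv:2203.10656.

\bibitem[Fer86]{Fer} M.~Fern\'andez, \emph{A classification of Riemannian manifolds with structure group $\spin(7)$}, Ann. Mat. Pura Appl. 143 (1986), 101--122.

\bibitem[Fos21]{Fos} L.~Foscolo, \emph{Complete non-compact $\spin(7)$ manifolds from self-dual Einstein $4$-orbifolds}, Geom. Topol. 25 (2021), 339--408; arXiv:1901.04074.

\bibitem[Hei10]{Hein} H.-J. Hein, \emph{On gravitational instantons}, Ph.D. thesis, Princeton University, 2010.

\bibitem[Joy96]{J96} D.~D. Joyce, \emph{Compact $8$-manifolds with holonomy $\spin(7)$}, Invent. Math. 123 (1996), 507--552.

\bibitem[Joy99]{J99} D.~D. Joyce, \emph{A new construction of compact $8$-manifolds with holonomy $\spin(7)$}, J. Differential Geom. 53 (1999), 89--130.

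\bibitem[Joy00]{J00} D.~D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem[JK21]{JK} D.~D. Joyce and S.~Karigiannis, \emph{A new construction of compact torsion-free $G_2$-manifolds by gluing families of Eguchi--Hanson spaces}, J. Differential Geom. 117 (2021), 255--343.

\bibitem[Kov13]{Kov} A.~Kovalev, \emph{Asymptotically cylindrical manifolds with holonomy $\spin(7)$. I}, arXiv:1309.5027.

\bibitem[Leh22]{Leh} F.~Lehmann, \emph{Geometric transitions with $\spin(7)$ holonomy via a dynamical system}, Comm. Math. Phys. (2022).

\bibitem[Nor08]{Nor} J.~Nordstr\"om, \emph{Deformations of asymptotically cylindrical $G_2$-manifolds}, Math. Proc. Cambridge Philos. Soc. 145 (2008), 311--348.

\bibitem[SC92]{SC} L.~Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992), 417--450.

\bibitem[SW12]{SW} M.~Sherman and B.~Weinkove, \emph{Interior derivative estimates for the K\"ahler--Ricci flow}, Pacific J. Math. 257 (2012), 491--501.

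\end{thebibliography}

\end{document}
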